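# The sharp tail condition for the phase transition of sample canonical correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Hu, Pan and Zhou found the almost sure limits of the largest sample canonical correlations of two high-dimensional Gaussian vectors whose cross-covariance has fixed rank. Ma and Yang proved the same limits in probability under a fourth-moment tail condition. We determine exactly when these limits hold. Let $\xi,\eta$ be the noise variables of the two vectors, with mean zero and variance one. The limits hold almost surely if and only if $\mathbb E\min(|\xi|,|\eta|)^6<\infty$. They hold in probability if and only if $t^6\,\mathbb P(|\xi|>t)\,\mathbb P(|\eta|>t)\to0$. In particular, third moments suffice. We also allow the rank to grow, up to the optimal order $o(n)$ under fourth moments. For critical tails we show that spurious outliers appear according to an explicit Poisson process.

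## 1. Results

### 1.1 The model

Let $p/n\to c_1>0$ and $q/n\to c_2>0$, with $c_1+c_2<1$. Write $\bar c_a=1-c_a$ and set
$$
d_\pm=\big(\sqrt{c_1\bar c_2}\pm\sqrt{c_2\bar c_1}\big)^2,\qquad r_c=\sqrt{\frac{c_1c_2}{\bar c_1\bar c_2}},\qquad
\gamma(r)=\begin{cases}d_+,&0\le r\le r_c,\\[2pt] \dfrac{(\bar c_1r+c_1)(\bar c_2r+c_2)}{r},&r_c\le r\le1.\end{cases}
$$
The function $\gamma$ is continuous, is strictly increasing on $[r_c,1]$, and satisfies $\gamma(1)=1$.

Let $s_i(F)$ be the $i$th largest singular value of a matrix $F$, and let $P_F$ be the orthogonal projection onto its row space. The squared sample canonical correlations of two data matrices are
$$\lambda_i(F,F')=s_i(P_FP_{F'})^2.$$
For matrices of full row rank these are the eigenvalues of the usual matrix $S_{xx}^{-1}S_{xy}S_{yy}^{-1}S_{yx}$.

Let $\xi,\eta$ be independent real random variables with mean $0$ and variance $1$. Take independent infinite arrays $(\xi_{ij})$, $(\eta_{ij})$ of i.i.d. copies, and put
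$$X=n^{-1/2}(\xi_{ij})_{i\le p,\,j\le n},\qquad Y=n^{-1/2}(\eta_{ij})_{i\le q,\,j\le n}.$$
The signal $Z$ is a $k\times n$ matrix independent of the arrays, with $k=k_n=o(n)$ and
$$\|ZZ^T-I_k\|\to0\quad\text{in probability}.$$
For example, $\sqrt nZ$ may have i.i.d. standardized entries, if $k$ is bounded or these entries have a fourth moment [3]. We observe
$$\mathcal X=D_1X+A_1Z,\qquad \mathcal Y=D_2Y+A_2Z .$$
Here $D_a,A_a$ are deterministic, $D_a$ is square, and $\Sigma_a=D_aD_a^T+A_aA_a^T$ is invertible. No bounds on their norms are assumed. The squared population and sample canonical correlations are
$$r_i=s_i\big(\Sigma_1^{-1/2}A_1A_2^T\Sigma_2^{-1/2}\big)^2,\qquad \lambda_i=\lambda_i(\mathcal X,\mathcal Y).$$
Thus $r_i=0$ for $i>k$. Fix any integers $m=m_n$ with $k<m=o(n)$, and put
$$\Delta_n=\max_{i\le m}|\lambda_i-\gamma(r_i)|.$$

Almost sure statements require the signals for different $n$ to be related. We say that the **signal is fixed** if both of the following hold.

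- The rank $k$ is fixed, and $Z=n^{-1/2}(\mathbf z_1,\dots,\mathbf z_n)$ for one i.i.d. sequence with $\mathbb E\mathbf z_1\mathbf z_1^T=I$.
- Up to left multiplication of $[D_a,A_a]$ by an invertible matrix, $D_a=D_a^0\oplus I$ and $A_a=\binom{A_a^0}{0}$. The matrices $D_a^0,A_a^0$ have $k_0$ rows and do not depend on $n$.

So a fixed number of coordinates have an arbitrary joint law with finite variance, and the others are independent noise. Every Gaussian model of [4] has this form in law, with $A_a^0=\operatorname{diag}(r_i^{1/4})$ and $D_a^0=(I-(A_a^0)^2)^{1/2}$.

### 1.2 Previous results

The main theorem of Bao, Hu, Pan and Zhou [4] states that $\lambda_i\to\gamma(r_i)$ almost surely for each fixed $i$, when the data are Gaussian, $k$ is fixed and $c_1\ne c_2$. They added fluctuation results in [5]. Gaussian models with finitely many spikes are also treated, through noncentral Fisher matrices, in [11].

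The weakest moment hypothesis that I know for these limits is that of Ma and Yang [16]. For fixed $k$, invertible $D_a$ and bounded $\|D_a^{-1}A_a\|$, they prove convergence in probability when
$$t^4\big[\mathbb P(|\xi|>t)+\mathbb P(|\eta|>t)\big]\to0. \tag{1}$$
They describe this condition as sharp. It is also the hypothesis of Yang's theorem on the largest eigenvalue in the null case [19]. These papers and [20] obtain fluctuations as well. Bykhovskaya and Gorin [8] allow general signals of fixed rank, with noise whose first four moments are Gaussian. Under finite variance alone, the limit of the empirical distribution is known [21], but it gives no upper bound on the largest eigenvalues.

### 1.3 New results

Put $\mu=\min(|\xi|,|\eta|)$, so that $\mathbb P(\mu>t)=\mathbb P(|\xi|>t)\,\mathbb P(|\eta|>t)$.

**Theorem 1.**

**(a)** Suppose the signal is fixed. Then $\Delta_n\to0$ almost surely if and only if
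$$\mathbb E\mu^6<\infty. \tag{2}$$
If (2) fails, then $\limsup_n\lambda_1=1$ almost surely.

**(b)** Suppose $k$ is bounded. Then $\Delta_n\to0$ in probability if and only if
$$\lim_{t\to\infty}t^6\,\mathbb P(\mu>t)=0. \tag{3}$$
If this limit is $+\infty$, then $\lambda_1\to1$ in probability.

**(c)** Suppose $k=o(n)$ and, for some $\alpha\in[2,4]$,
$$\mathbb E|\xi|^\alpha+\mathbb E|\eta|^\alpha<\infty,\qquad k=O(n^{\alpha/2-1}). \tag{4}$$
Then (3) implies $\Delta_n\to0$ in probability. If $\alpha=4$ and $\|ZZ^T-I\|\to0$ almost surely, then $\Delta_n\to0$ almost surely.

For $0\le a\le6$ we have $\mathbb E\mu^6\le\mathbb E|\xi|^a\,\mathbb E|\eta|^{6-a}$. So third moments suffice in (a), and they allow rank $O(\sqrt n)$ in (c). A lighter tail in one data set compensates for a heavier tail in the other. In particular, (1) is not sharp for the limits, even when $\xi$ and $\eta$ have the same law.

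The condition $k=o(n)$ cannot be relaxed, even for Gaussian data. Let the two vectors share $k\sim\kappa n$ coordinates, where $0<\kappa<\min(c_1,c_2)$, and be otherwise independent. Then $\lambda_{k+1}$ is the top null eigenvalue in dimensions $(p-k,q-k,n-k)$. Its limit is strictly below $d_+=\gamma(0)$, because $\sqrt{d_+}=\sin(\arcsin\sqrt{c_1}+\arcsin\sqrt{c_2})$ increases strictly in both ratios.

The next theorem describes the boundary of (3).

**Theorem 2.** Let $k$ and $r_1,\dots,r_k$ be independent of $n$. Suppose
$$\mathbb P(|\xi|>t)\sim b_1t^{-\alpha_1},\qquad \mathbb P(|\eta|>t)\sim b_2t^{-\alpha_2},$$
where $b_a>0$, $\alpha_a>2$ and $\alpha_1+\alpha_2=6$. Let $\{(x_j,y_j)\}$ be a Poisson process on $(0,\infty)^2$ with mean measure
$$\nu\big((x,\infty)\times(y,\infty)\big)=c_1c_2b_1b_2\,x^{-\alpha_1}y^{-\alpha_2}.$$
Put $\psi(x,y)=\frac{x^2y^2}{(1+x^2)(1+y^2)}$. Let $R_1\ge R_2\ge\cdots$ be the list obtained by merging $r_1,\dots,r_k$ with the numbers $\psi(x_j,y_j)$. Then, for each fixed $l$,
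$$(\lambda_1,\dots,\lambda_l)\Rightarrow(\gamma(R_1),\dots,\gamma(R_l)).$$
In particular, if $k=0$ and $r_c<r<1$, then $\mathbb P(\lambda_1\le\gamma(r))\to e^{-\nu\{\psi>r\}}$.

Like the main theorem of [4], these are first-order results. I make no claim about Tracy–Widom or Gaussian fluctuations.

**Centred data.** Both theorems also hold after subtracting sample means, provided $n^{-1/2}|Z\mathbf 1|\to0$ in the relevant mode of convergence. To see this, prepend the row $n^{-1/2}\mathbf 1^T$ to $Z$, $\mathcal X$ and $\mathcal Y$. The result is a model of the same form with one extra population correlation equal to $1$. Its sample correlations are $1$, followed by those of the centred data.

### 1.4 Method

The central step is Theorem 5, which needs only finite variance. It says that the large noise entries act like additional population correlations. Section 6 shows that these matter only when both data sets have an entry of order $\sqrt n$ *in the same observation*. The expected number of such observations is of order $n^3\mathbb P(\mu>\sqrt n)$, which explains the exponent $6$.

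Several ideas are borrowed. Reducing outliers to an isotropic Schur complement follows [6], and [12] uses it for growing rank in invariant ensembles. The linearization in Section 4 is Yang's [19], and we apply to it the universality theorem of [7]. The separation of large entries follows [14]. Poisson outliers caused by single large entries are known for Wigner and covariance matrices [2, 10]. A third-moment threshold was recently found for a different statistic, the smallest eigenvalue of a sample correlation matrix [15].

## 2. Tools

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$. We write $V_n=o(1)$ w.o.p. if $\|V_n\|\le\varepsilon$ w.o.p. for every fixed $\varepsilon>0$.

**(T1) Interlacing.** Replace two row spaces by subspaces whose codimensions sum to at most $l$. Then the new $\lambda_i$ lies between the old $\lambda_{i+l}$ and the old $\lambda_i$. This is singular value interlacing.

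**(T2) A Lipschitz bound.** Put $\phi(L)=(I+LL^T)^{-1/2}L$ and
$$\omega_j(L_1,L_2)=s_j\big(\phi(L_1)\phi(L_2)^T\big)^2=\lambda_j\big([I_p,0,L_1],[0,I_q,L_2]\big).$$
Then
$$\big|\omega_j(L_1,L_2)^{1/2}-\omega_j(L_1',L_2')^{1/2}\big|\le\|L_1-L_1'\|+\|L_2-L_2'\|.$$
Indeed, if $FF^T\succeq I$, every unit vector in the row space of $F$ is within $\|F-F'\|$ of the row space of $F'$. If also $F'F'^T\succeq I$, this gives $\|P_F-P_{F'}\|\le\|F-F'\|$.

**(T3) Concentration.** Let $a\le b$. The singular values of an $a\times b$ matrix with i.i.d. $N(0,1/n)$ entries lie within $\sqrt{a/n}+t$ of $\sqrt{b/n}$, with probability at least $1-2e^{-nt^2/2}$ [9].

If $f$ is $1$-Lipschitz on $SO(n)$ for the Frobenius norm, then $\mathbb P(|f-\mathbb Ef|>t)\le2e^{-cnt^2}$ under Haar measure [1, §4.4].

**(T4) The null case.** Almost surely, $\frac1n\sum_{i\le\min(p,q)}\delta_{\lambda_i(X,Y)}$ converges weakly to the measure with density
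$$w(x)=\frac{\sqrt{(d_+-x)(x-d_-)}}{2\pi x(1-x)}\quad\text{on }[d_-,d_+].$$
This is due to Wachter [17] for Gaussian entries, and to Yang and Pan [21] under finite variance. For Gaussian entries, also $\lambda_1(X,Y)\to d_+$ in probability [13, 19].

In the Gaussian case both limits hold w.o.p. This follows from (T3), since the numbers $\sqrt{\lambda_i}$ have the law of the singular values of $POP'$, where $P,P'$ are fixed projections and $O$ is Haar distributed.

**(T5) Spectrum universality** (Brailovskaya and van Handel [7, Theorem 2.6]). Let $H=H_0+\sum_lH_l$ be a symmetric $d\times d$ matrix. Suppose $H_0$ is deterministic and the $H_l$ are independent, symmetric and centred, with $\|H_l\|\le R$. Put
$$v^2=\|\mathbb E(H-H_0)^2\|,\qquad v_*^2=\sup_{|x|=|y|=1}\mathbb E|\langle x,(H-H_0)y\rangle|^2.$$
Let $H^G$ be Gaussian with the same mean and covariance as $H$. With probability at least $1-de^{-t}$, the Hausdorff distance between the spectra of $H$ and $H^G$ is at most
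$$C\big(v_*t^{1/2}+R^{1/3}v^{2/3}t^{2/3}+Rt\big),$$
where $C$ is universal.

We always take $t=\log^2n$. Applying (T5) to symmetric dilations and using (T3) gives the following bound.

**(T6)** Suppose a matrix has dimensions at most $n$ and i.i.d. centred entries of variance $u_n/n$, with $u_n=O(1)$. Suppose the entries are bounded by $O(n^{-b})$ for some $b>0$. Then its norm is at most $2\sqrt{u_n}+o(1)$ w.o.p.

## 3. Gaussian noise with a mean of rank $o(n)$

Call a sequence of deterministic matrices $(C_a,M_a)$, $a=1,2$, **admissible** if:

- $C_a$ and $M_a$ have $p_a$ rows, where $p_a/n\to c_a$;
- $C_a$ has at most $n$ columns, and $M_a$ has $n$ columns and rank at most $m$, where $1\le m=o(n)$;
- $C_aC_a^T+M_aM_a^T=I$.

Put $\rho_i=s_i(M_1M_2^T)^2$. The results of this section and the next hold for every admissible sequence. By choosing the worst case for each $n$, they hold uniformly over admissible data with a given sequence $m$ and with $|p_1-p|+|p_2-q|\le m$.

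**Proposition 3.** Let $W_a=C_aG_a+M_a$, where $G_1,G_2$ are independent with i.i.d. $N(0,1/n)$ entries. Then w.o.p.
$$\max_{i\le m}|\lambda_i(W_1,W_2)-\gamma(\rho_i)|=o(1),\qquad c_0I\preceq W_aW_a^T\preceq16I,$$
where $c_0>0$ depends only on $c_1,c_2$.

*Proof.* All estimates below hold w.o.p. By symmetry assume $p_1\ge p_2$.

*Step 1: separating the signal rows.* The matrix $C_aG_a$ has the law of $(I-M_aM_a^T)^{1/2}$ times a $p_a\times n$ matrix of $N(0,1/n)$ entries. After a left rotation, only the first $m$ rows of $M_a$ are nonzero. So we may write
$$W_1=\binom U{G},\qquad W_2=\binom V{G'},$$
where $U,V$ have $m$ rows, $G,G'$ have i.i.d. $N(0,1/n)$ entries, and $(U,V),G,G'$ are independent.

By (T3), an $m\times n$ Gaussian matrix has singular values $1+o(1)$, and its restriction to an independent $m$-dimensional subspace has norm $o(1)$. Hence $UU^T=I+o(1)$ and $VV^T=I+o(1)$. Also $UV^T$ is within $o(1)$ of the top $m\times m$ corner of $M_1M_2^T$. Therefore
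$$\max_{i\le m}|\lambda_i(U,V)-\rho_i|=o(1). \tag{5}$$

By (T3) again, $|U^Tx+G^Ty|$ is at least $|(I-P_U)G^Ty|\ge c|y|$, and at least $|x|/2-3|y|$. These two bounds give $W_1W_1^T\succeq c_0I$. Also $\|W_1\|\le4$. The same holds for $W_2$.

Let $\mathcal E,\mathcal F$ be the row spaces of $G,G'$, and let $\sigma_j^2=\lambda_j(G,G')$. By (T1) and (T4),
$$\lambda_m(W_1,W_2)\ge\sigma_m^2=d_++o(1). \tag{6}$$

*Step 2: eliminating the noise rows.* Fix $r\in(r_c,1)$. Put $z=\gamma(r)$, $s=\sqrt z$ and
$$Q(u,v)=s|u|^2+s|v|^2-2\langle u,v\rangle .$$
Using principal vectors, one sees that the negative index of $Q$ on $\operatorname{row}W_1\times\operatorname{row}W_2$ equals $\#\{i:\lambda_i(W_1,W_2)>z\}$.

On $\mathcal E\times\mathcal F$ we have $Q\ge(s-\sigma_1)(|u|^2+|v|^2)$, and $s-\sigma_1$ is bounded below by (T4). Completing the square, the above index equals the negative index on $\operatorname{row}U\times\operatorname{row}V$ of
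$$\widehat Q(u,v)=\min_{e\in\mathcal E,\,f\in\mathcal F}Q(u+e,v+f)=u^TB_{11}u+2u^TB_{12}v+v^TB_{22}v .$$

The $n\times n$ matrices $B_{ab}$ have bounded norm and are independent of $(U,V)$. Their joint law is invariant under orthogonal conjugation. For a fixed matrix $B$ and unit vectors $x,y$, the function $O\mapsto x^TO^TBOy$ is $2\|B\|$-Lipschitz and has Haar mean $\langle x,y\rangle\operatorname{tr}B/n$.

Apply (T3) to all pairs in a $1/4$-net of the unit sphere of $\operatorname{row}U+\operatorname{row}V$. There are at most $9^{4m}=e^{o(n)}$ pairs. It follows that the compression of $B_{ab}$ to this space is $(\operatorname{tr}B_{ab}/n)I+o(1)$.

*Step 3: the traces.* Split $\mathbb R^n$ orthogonally into the following pieces. The minimization splits accordingly.

- On $(\mathcal E+\mathcal F)^\perp$ we have $\widehat Q=Q$.
- On the $(p_1-p_2)$-dimensional part of $\mathcal E$ orthogonal to all principal planes, $\widehat Q=(s-1/s)|v|^2$.
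- On a plane spanned by principal unit vectors $e,f$ with $\langle e,f\rangle=\sigma$,
$$\widehat Q=Q-\frac{sx^2+sy^2+2\sigma xy}{z-\sigma^2},\qquad x=\langle e,su-v\rangle,\quad y=\langle f,sv-u\rangle .$$
Here $B_{11}$ and $B_{22}$ have trace $-s(1-z)/(z-\sigma^2)$, and $B_{12}$ has trace $\sigma^2(1-z)/(z-\sigma^2)$.

By (T4), $\operatorname{tr}B_{ab}/n=\kappa_{ab}+o(1)$, where
$$\kappa_{11}=s(1-c_1-c_2)-s(1-z)g,\qquad \kappa_{22}=\kappa_{11}-\frac{(c_1-c_2)(1-z)}s,$$
$$\kappa_{12}=-(1-c_1-c_2)+(1-z)(zg-c_2),$$
and
$$g=\int\frac{w(x)\,dx}{z-x}=\frac{c_2-c_1+(1-2c_2)z-\sqrt{(z-d_-)(z-d_+)}}{2z(1-z)}.$$
At $z=\gamma(r)$ the square root equals $\bar c_1\bar c_2r-c_1c_2/r$. Hence $(1-z)g=c_2/(\bar c_2r+c_2)-c_2$. With $\chi=\bar c_1\bar c_2r-c_1c_2>0$, we obtain
$$\kappa_{11}=\frac{s\chi}{\bar c_2r+c_2},\qquad\kappa_{22}=\frac{s\chi}{\bar c_1r+c_1},\qquad\kappa_{12}=-\frac\chi r,\qquad\frac{\kappa_{11}\kappa_{22}}{\kappa_{12}^2}=r .$$

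*Step 4: counting.* For $a,c>0$ and $b\neq0$, the form $a|u|^2+2b\langle u,v\rangle+c|v|^2$ has negative index $\#\{i:\lambda_i(U,V)>ac/b^2\}$ on $\operatorname{row}U\times\operatorname{row}V$. By Steps 2 and 3, $\widehat Q$ lies between two such forms whose ratios $ac/b^2$ are arbitrarily close to $r$. With (5), this gives for each $\varepsilon>0$
$$\#\{i:\rho_i>r+\varepsilon\}\le\#\{i:\lambda_i(W_1,W_2)>\gamma(r)\}\le\#\{i:\rho_i>r-\varepsilon\}.$$
Apply this on a fine finite grid of values of $r$. Together with (6), the bound $\lambda_i\le1$ and the uniform continuity of $\gamma$, it proves the proposition. ∎

## 4. Bounded noise

Closeness of spectra in Hausdorff distance does not by itself locate individual eigenvalues. Moreover, when the rank grows, the outliers can fill $(d_+,1)$. We first count eigenvalues above a spectral gap, and then create gaps by deleting rows.

**Proposition 4.** For each $\varepsilon>0$ there is $\beta=\beta(\varepsilon,c_1,c_2)>0$ with the following property. Take admissible data. Let $\widehat X_1,\widehat X_2$ be independent, each with i.i.d. centred entries of variance $1/n$ that are bounded by $O(n^{-1/4})$. Then w.o.p., for all $E_1,E_2$ of norm at most $\beta$ and all $i\le m$, the numbers
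$$\widehat\lambda_i=\lambda_i\big(C_1\widehat X_1+M_1+E_1,\ C_2\widehat X_2+M_2+E_2\big)$$
satisfy
$$\widehat\lambda_i\le\gamma(\rho_i)+\varepsilon,\qquad\text{and}\qquad \widehat\lambda_i\ge\gamma(\rho_i)-\varepsilon\quad\text{if }\gamma(\rho_i)\ge d_++2\varepsilon .$$

*Proof. Step 1: counting above a gap.* Let $z=z_n\in[d_++\varepsilon,1)$ have distance at least $\varepsilon$ from every $\gamma(\rho_i)$. We show that w.o.p., for all such $E_a$,
$$\#\{i:\widehat\lambda_i>z\}=\#\{i:\gamma(\rho_i)>z\}. \tag{7}$$

Put $s=\sqrt z$. For any pair $W_1,W_2$ define
$$W=W_1\oplus W_2,\qquad J=\begin{pmatrix}sI_n&-I_n\\-I_n&sI_n\end{pmatrix},\qquad H=\begin{pmatrix}0&W\\W^T&-J^{-1}\end{pmatrix}.$$
The Schur complement of $-J^{-1}$ in $H$ is $F=WJW^T$. If $W$ has full row rank, the eigenvalues of $(WW^T)^{-1/2}F(WW^T)^{-1/2}$ are the numbers $s\pm\lambda_i(W_1,W_2)^{1/2}$, together with copies of $s$. The matrix $-J^{-1}$ has $n$ negative eigenvalues. An invertible $H$ forces $W$ to have full row rank, so in that case
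$$\text{$H$ has exactly }\ n+\#\{i:\lambda_i(W_1,W_2)>z\}\ \text{ negative eigenvalues.} \tag{8}$$

First take $W_a=C_aG_a+M_a$, and apply Proposition 3 with $m+1$ in place of $m$. W.o.p. the count (7) is correct for these matrices, and all $\lambda_i(W_1,W_2)$ are at distance at least $\varepsilon/2$ from $z$. Thus $\|F^{-1}\|\le4/(c_0\varepsilon)$. Since
$$H^{-1}=\begin{pmatrix}F^{-1}&F^{-1}WJ\\JW^TF^{-1}&-J+JW^TF^{-1}WJ\end{pmatrix},$$
the spectrum of $H$ avoids $[-4\beta,4\beta]$ w.o.p., for some $\beta=\beta(\varepsilon,c_1,c_2)>0$.

For $t\in[0,\pi/2]$, let $H(t)$ be built from $W_a=C_a(G_a\cos t+\widehat X_a\sin t)+M_a$, with the $G_a$ independent of the $\widehat X_a$. Condition on $G_1,G_2$ and apply (T5), with one summand for each entry of $\widehat X_1$ and $\widehat X_2$. Since $\|C_a\|\le1$, the parameters satisfy
$$R=O(n^{-1/4}),\qquad v=O(1),\qquad v_*=O(n^{-1/2}).$$
The Gaussian comparison matrix has, unconditionally, the law of $H(0)$. So for each $t$ the spectrum of $H(t)$ avoids $[-3\beta,3\beta]$ w.o.p., with a probability bound uniform in $t$.

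Take a union bound over a grid of mesh $1/n$, and use $\|G_a\|,\|\widehat X_a\|\le3$. W.o.p. the spectrum of $H(t)$ avoids $[-2\beta,2\beta]$ for all $t$. The matrix also stays invertible as we then add $uE_a$ to $W_a$, for $0\le u\le1$. The number of negative eigenvalues is constant along this path, so (8) gives (7).

*Step 2: creating a gap.* Rotate on the left so that $M_1M_2^T$ is rectangular diagonal, with entries $\sqrt{\rho_1}\ge\sqrt{\rho_2}\ge\cdots$. Deleting at most $m$ rows of $(C_1,M_1)$ preserves admissibility.

For the upper bound, put $z=\gamma(\rho_i)+\varepsilon$. We may assume $z<1$. Delete the first $i-1$ rows. By (7), no sample value of the reduced pair exceeds $z$. By (T1), $\widehat\lambda_i\le z$.

For the lower bound, put $z=\gamma(\rho_i)-\varepsilon\ge d_++\varepsilon$ and delete rows $i+1,\dots,m$. By (7), exactly $i$ sample values of the reduced pair exceed $z$. By (T1), $\widehat\lambda_i>z$.

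A union bound over $i\le m$ finishes the proof. ∎

## 5. Large entries act as population correlations

Left multiplication of $\mathcal X$ and $\mathcal Y$ by invertible matrices changes neither $\lambda_i$ nor $r_i$. Multiply by $\Sigma_a^{-1/2}$, and then by the orthogonal matrix that makes the new $D_a$ positive semidefinite. From now on, therefore,
$$D_a=(I-A_aA_a^T)^{1/2},\qquad r_i=s_i(A_1A_2^T)^2 .$$
Let $\Pi_a$ project onto the column space of $A_a$. Then $D_a(I-\Pi_a)=I-\Pi_a$. For a fixed signal, the normalization can be done within the first $k_0$ coordinates, and $\Pi_a$ is then supported on them.

Let $N$ be the power of $2$ with $N/2<n\le N$, and put $T=N^{1/4}$. Define
$$h_{ij}=\xi_{ij}\mathbf 1\{|\xi_{ij}|>T\},\qquad h^\circ_{ij}=h_{ij}-\mathbb Eh_{ij},\qquad L_1=n^{-1/2}(h^\circ_{ij})_{i\le p,\,j\le n}.$$
Define $L_2$ from $\eta$ in the same way. Note that $\mathbb Eh_{11}^2\to0$.

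Let $\omega_j=\omega_j(L_1,L_2)$, as in (T2). Let $r_1^*\ge r_2^*\ge\cdots$ be the list obtained by merging $(r_i)$ and $(\omega_j)$. Finally, put
$$\vartheta_n=\|ZZ^T-I\|+\sum_{a=1,2}\big(\|\Pi_aL_a\|+\|L_aZ^T\|\big).$$

**Theorem 5.** Assume no moments of $\xi,\eta$ beyond the second. If $\vartheta_n\to0$ in probability, or almost surely, then in the same sense
$$\max_{i\le m}|\lambda_i-\gamma(r_i^*)|\to0 .$$

*Proof.* Fix $\varepsilon>0$ and take $\beta$ from Proposition 4. Decrease $\beta$ so that $|\sqrt r-\sqrt{r'}|\le\beta$ implies $|\gamma(r)-\gamma(r')|\le\varepsilon$. It suffices to find a constant $\theta>0$ such that, almost surely for all large $n$,
$$\vartheta_n\le\theta\quad\Longrightarrow\quad\max_{i\le m}|\lambda_i-\gamma(r_i^*)|\le4\varepsilon . \tag{9}$$

*Step 1: resampling.* Set $\tilde\xi_{ij}=\xi_{ij}$ if $|\xi_{ij}|\le T$. Otherwise let $\tilde\xi_{ij}$ be an independent sample from the law of $\xi$ conditioned on $|\xi|\le T$. Then $\tilde\xi_{ij}$ is independent of $h_{ij}$. Let $\hat\xi_{ij}$ be $\tilde\xi_{ij}$ standardized to mean $0$ and variance $1$, and put $\widehat X_1=n^{-1/2}(\hat\xi_{ij})_{i\le p,\,j\le n}$.

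The variables $\xi_{ij}-\hat\xi_{ij}-h^\circ_{ij}$ are i.i.d., centred and bounded by $O(T)$, and their variance tends to $0$. By (T6),
$$\|X-\widehat X_1-L_1\|\le\beta/4\quad\text{w.o.p.} \tag{10}$$
Construct $\widehat X_2$ from $Y$ in the same way. For each $n$, the pair $(\widehat X_1,\widehat X_2)$ is independent of $(L_1,L_2,Z)$.

*Step 2: reduction to low rank.* Put $Z^\circ=(ZZ^T)^{-1/2}Z$. Choose $\theta<1/2$ so small that $\vartheta_n\le\theta$ implies
$$\|Z-Z^\circ\|\le\beta/4,\qquad\|L_a-(I-\Pi_a)L_a(I-P_Z)\|\le\beta/4 .$$
Work on the event $\vartheta_n\le\theta$. Obtain $L_a'$ from $(I-\Pi_a)L_a(I-P_Z)$ by replacing its singular values below $\beta/4$ by zero. Then
$$\|L_a-L_a'\|\le\beta/2,\qquad \Pi_aL_a'=0,\qquad L_a'Z^T=0,\qquad\operatorname{rank}L_a'\le16\beta^{-2}\|L_a\|_F^2 .$$

The strong law, applied to $\xi_{ij}^2\mathbf 1\{|\xi_{ij}|>t\}$ and its analogue for $\eta$ at each integer $t$, gives $\|L_a\|_F^2/n\to0$ almost surely. Hence there is a deterministic $m'=o(n)$, with $m'\ge m$, such that almost surely
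$$k+16\beta^{-2}\|L_a\|_F^2\le m'\quad\text{for all large }n. \tag{11}$$
Here we use the fact that a sequence $V_n\to0$ a.s. is eventually dominated by a deterministic null sequence. To see this, choose increasing $n_j$ with $\mathbb P(\sup_{n\ge n_j}|V_n|>1/j)\le2^{-j}$.

*Step 3: admissible data.* Put
$$\Gamma_a=(I+L_a'L_a'^T)^{-1/2},\qquad C_a=\Gamma_aD_a,\qquad M_a=\Gamma_a(L_a'+A_aZ^\circ)=\phi(L_a')+A_aZ^\circ .$$
The orthogonality relations of Step 2 give $C_aC_a^T+M_aM_a^T=I$ and
$$M_1M_2^T=\phi(L_1')\phi(L_2')^T+A_1A_2^T .$$
The two summands have orthogonal row spaces and orthogonal column spaces. So $(\rho_i)$ is the merged list of $(r_i)$ and $(\omega_j(L_1',L_2'))$. By (T2) and the choice of $\beta$,
$$|\gamma(\rho_i)-\gamma(r_i^*)|\le\varepsilon . \tag{12}$$

Since $D_1L_1'=L_1'$ and $\|\Gamma_1\|,\|D_1\|,\|A_1\|\le1$, the bound (10) gives
$$\Gamma_1\mathcal X=C_1\widehat X_1+M_1+E_1,\qquad\|E_1\|\le\beta .$$
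The same holds for $\mathcal Y$. For each $n$, condition on $(L_1,L_2,Z)$ and apply Proposition 4, with rank bound $m'$, on the event where $\vartheta_n\le\theta$ and the inequality in (11) holds. The failure probabilities are summable. So almost surely the conclusions of Proposition 4 hold for $\lambda_i$, for all large $n$ with $\vartheta_n\le\theta$.

*Step 4: the indices near the edge.* We have $(I-\Pi_1)\mathcal X=(I-\Pi_1)X$, and likewise for $\mathcal Y$. So (T1) and (T4) give, almost surely for large $n$,
$$\lambda_m\ge\lambda_{m+2k}(X,Y)\ge d_+-\varepsilon .$$
This supplies the lower bound when $\gamma(\rho_i)<d_++2\varepsilon$. Thus $|\lambda_i-\gamma(\rho_i)|\le3\varepsilon$ for all $i\le m$, and (12) gives (9). ∎

## 6. Estimates for the large entries

In this section $N$ runs over powers of $2$. Define the $N\times N$ matrices
$$\bar L_\xi=N^{-1/2}(h^\circ_{ij}),\qquad S_\xi^u=N^{-1/2}\big(\xi_{ij}\mathbf 1\{|\xi_{ij}|>u\sqrt N\}\big),$$
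and the number
$$\delta_\xi=N\,\mathbb E\min(|\xi|/\sqrt N,1)^8 .$$
Use the same notation for $\eta$. For every $n\in(N/2,N]$, the matrix $L_1$ is a corner of $\bar L_\xi$ multiplied by $\sqrt{N/n}\le\sqrt2$.

For $0<u\le1$ and $2\le\alpha\le4$,
$$N\,\mathbb P(|\xi|>u\sqrt N)\le u^{-8}\delta_\xi,\qquad\|\mathbb ES_\xi^u\|^2\le u^{-8}\delta_\xi,\qquad\delta_\xi\le N^{1-\alpha/2}\,\mathbb E|\xi|^\alpha . \tag{13}$$
The first bound is Markov's inequality, and the second follows from it by Cauchy–Schwarz. The third uses $\min(x,1)^8\le x^\alpha$.

**Lemma 6.** Fix $b\in(0,1]$ and $\varepsilon\in(0,1)$. For all large $N$ with $\delta_\xi\le N^{-b}$, with probability at least $1-1/N$,
$$\|\bar L_\xi-S_\xi^u\|\le C_b\,u\qquad\text{for all }u\ge\varepsilon .$$

*Proof.* Drop the subscript $\xi$ and put $\tau=N^{-b/16}$. For large $N$ we have $T\le\tau\sqrt N$ and $\tau<\varepsilon$. Write
$$\bar L-S^u=L^{\rm low}-\mathbb ES^\tau+(S^\tau-S^u),$$
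where $L^{\rm low}$ is the centred matrix formed from the entries with $T<|\xi_{ij}|\le\tau\sqrt N$. By (T6), $\|L^{\rm low}\|=o(1)$ w.o.p. By (13), $\|\mathbb ES^\tau\|=o(1)$.

Each entry of $S^\tau$ is nonzero with probability at most $N^{-1-b/2}$. Let $l=\lceil6/b\rceil$. The probability that some row or column has $l$ nonzero entries is at most $2N\cdot N^{-bl/2}\le2N^{-2}$. Otherwise all absolute row and column sums of $S^\tau-S^u$ are at most $lu$, and so is its norm. ∎

**Lemma 7.**

1. Under (4), $\vartheta_n\to0$ in probability. This includes every model with bounded $k$.
2. If the signal is fixed, then $\vartheta_n\to0$ almost surely.
3. If $\xi,\eta$ have fourth moments, then $\|L_1\|+\|L_2\|\to0$ almost surely.

*Proof.* We treat $L_1$; the argument for $L_2$ is the same.

*Part 1.* Let $\Lambda$ be a $p\times n$ matrix independent of $Z$, with i.i.d. centred entries of variance $u_n/n$. Then
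$$\mathbb E\|\Pi_1\Lambda\|_F^2+\mathbb E\|\Lambda P_Z\|_F^2\le2ku_n .$$
If $\alpha=2$, then $k$ is bounded, and we take $\Lambda=L_1$, for which $u_n\to0$.

If $\alpha>2$, take for $\Lambda$ the corner of $\sqrt{N/n}\,(S_\xi^\varepsilon-\mathbb ES_\xi^\varepsilon)$. By (13) and Lemma 6, $\|L_1-\Lambda\|\le C\varepsilon$ with probability tending to $1$, where $C$ does not depend on $\varepsilon$. Moreover,
$$ku_n\le k(\varepsilon\sqrt N)^{2-\alpha}\,\mathbb E|\xi|^\alpha\mathbf 1\{|\xi|>\varepsilon\sqrt N\}\to0 .$$
In both cases $\|\Pi_1L_1\|+\|L_1P_Z\|\to0$ in probability. Finally, $\|L_1Z^T\|\le\|L_1P_Z\|\,\|Z\|$.

*Part 2.* By the strong law, $ZZ^T\to I$, and each of the first $k_0$ rows of $L_1$ has norm tending to $0$. It remains to bound $L_1Z^T$.

Let $(\zeta_j)$ be one coordinate of $(\mathbf z_j)$. The corresponding column of $L_1Z^T$ has squared norm at most $4(\mathsf D_N+\mathsf O_{N,n})$, where
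$$\mathsf D_N=\frac1{N^2}\sum_{i,j\le N}(h^\circ_{ij})^2\zeta_j^2,\qquad\mathsf O_{N,n}=\frac2{N^2}\sum_{i\le N}\ \sum_{j<j'\le n}h^\circ_{ij}h^\circ_{ij'}\zeta_j\zeta_{j'} .$$
For fixed $N$, the sequence $(\mathsf O_{N,n})_{n\le N}$ is a martingale. Its summands are orthogonal, so $\mathbb E\mathsf O_{N,N}^2\le2/N$. Doob's inequality and Borel–Cantelli over dyadic $N$ give $\max_{n\le N}|\mathsf O_{N,n}|\to0$ almost surely.

Wiener's ergodic theorem [18] says that the averages over squares of an integrable stationary field converge almost surely, to a variable with the same mean. Apply it to $\xi_{ij}^2\mathbf 1\{|\xi_{ij}|>t\}\zeta_j^2$. Since $T\to\infty$ and $\mathbb Eh_{11}\to0$, we get
$$\mathbb E\limsup_N\mathsf D_N\le2\,\mathbb E\xi^2\mathbf 1\{|\xi|>t\}\quad\text{for every }t.$$
Hence $\mathsf D_N\to0$ almost surely.

*Part 3.* A fourth moment gives $\sum_NN^2\,\mathbb P(|\xi|>\varepsilon\sqrt N)<\infty$. So almost surely $S^\varepsilon_\xi=0$ for large $N$. Now apply Lemma 6 with $b=1/2$, and Borel–Cantelli. ∎

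**Lemma 8.** Condition (3) implies $\omega_1\to0$ in probability. Condition (2) implies $\omega_1\to0$ almost surely.

*Proof.* Put
$$a_N=N^3\,\mathbb E\min(\mu/\sqrt N,1)^8=\frac8N\int_0^{\sqrt N}t^7\,\mathbb P(\mu>t)\,dt .$$
Under (3), $a_N\to0$. Under (2), $\sum_Na_N\le16\int_0^\infty t^5\,\mathbb P(\mu>t)\,dt<\infty$. Since $xy\le\min(x,y)$ on $[0,1]^2$, independence gives
$$N\delta_\xi\delta_\eta\le a_N. \tag{14}$$
It therefore suffices to prove the following for each $\varepsilon\in(0,1)$ and all large $N$ with $a_N\le1$:
$$\mathbb P\Big(\max_{N/2<n\le N}\sqrt{\omega_1}>C\varepsilon\Big)\le\frac1N+C_\varepsilon a_N, \tag{15}$$
where $C$ is an absolute constant.

Fix such an $N$. By symmetry assume $\delta_\eta\le\delta_\xi$. Then $\delta_\eta\le N^{-1/2}$ by (14). So Lemma 6 gives $\|\bar L_\eta-S_\eta^\varepsilon\|\le C\varepsilon$ with probability at least $1-1/N$.

Let $\mathcal J$ be the set of nonzero columns of $S_\eta^\varepsilon$, and let $P_{\mathcal J}$ be the corresponding coordinate projection. The set $\mathcal J$ is independent of $(\xi_{ij})$. It contains each index independently, with probability at most $\varepsilon^{-8}\delta_\eta$.

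If a matrix $S$ is supported on the columns in $\mathcal J$, then so is $\phi(S)$. Hence $\|\phi(L_1)\phi(S)^T\|$ is at most the norm of $L_1$ restricted to those columns. By (T2), simultaneously for all $n\in(N/2,N]$,
$$\sqrt{\omega_1}\le\sqrt2\,\|\bar L_\eta-S_\eta^\varepsilon\|+\sqrt2\,\|\bar L_\xi P_{\mathcal J}\| .$$
Let $\ell_j$ be the columns of $\bar L_\xi$. Splitting their Gram matrix into its diagonal and off-diagonal parts gives
$$\|\bar L_\xi P_{\mathcal J}\|^2\le\max_{j\in\mathcal J}|\ell_j|^2+\Big(\sum_{j\ne j'\in\mathcal J}\langle\ell_j,\ell_{j'}\rangle^2\Big)^{1/2}. \tag{16}$$

*Off-diagonal part.* For $j\neq j'$ we have $\mathbb E\langle\ell_j,\ell_{j'}\rangle^2\le1/N$. So the sum in (16) has mean at most $\varepsilon^{-16}N\delta_\eta^2\le\varepsilon^{-16}a_N$. It exceeds $\varepsilon^4$ with probability at most $C_\varepsilon a_N$.

*Diagonal part.* Put $y_i=\min(h_{i1}^2/N,1)$. Then $N\,\mathbb Ey_1\le\mathbb Eh_{11}^2$, which is at most $1$ and tends to $0$. Also $N\,\mathbb Ey_1^4\le\delta_\xi$. For large $N$, the event $|\ell_1|>\varepsilon$ forces $\sum_i(y_i-\mathbb Ey_i)>\varepsilon^2/8$.

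Hölder's inequality gives $(\mathbb Ey_1^2)^3\le(\mathbb Ey_1)^2\,\mathbb Ey_1^4$. So Rosenthal's inequality yields
$$\mathbb E\Big|\sum_{i\le N}(y_i-\mathbb Ey_i)\Big|^6\le C\big(N\,\mathbb Ey_1^6+(N\,\mathbb Ey_1^2)^3\big)\le2C\delta_\xi .$$
Thus $\mathbb P(|\ell_1|>\varepsilon)\le C_\varepsilon\delta_\xi$. By a union bound and (14), the maximum in (16) exceeds $\varepsilon^2$ with probability at most $C_\varepsilon N\delta_\eta\delta_\xi\le C_\varepsilon a_N$. This proves (15). ∎

**Lemma 9.** Fix $r<1$.

1. If (3) fails, then $\limsup_n\mathbb P(\omega_1>r)>0$.
2. If $t^6\,\mathbb P(\mu>t)\to\infty$, then $\mathbb P(\omega_1>r)\to1$.
3. If (2) fails, then almost surely $\omega_1>r$ for infinitely many $n$.

*Proof.* Fix a large constant $K$. Call a column $j\le n$ a *collision* if
$$|\xi_{ij}|>K\sqrt n\quad\text{and}\quad|\eta_{i'j}|>K\sqrt n\qquad\text{for some }i\in(3p/4,p],\ i'\in(3q/4,q].$$
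Finite variance gives $n\,\mathbb P(|\xi|>K\sqrt n)\to0$, and the same for $\eta$. So the probability $\pi_n$ that a given column is a collision tends to $0$. For large $n$ it satisfies
$$n\pi_n\ge c\,n^3\,\mathbb P(\mu>K\sqrt n), \tag{17}$$
with $c=c(c_1,c_2)>0$.

If there is a collision, let $j$ be the first one, and let $i,i'$ be the smallest indices that witness it. Let $\mathcal C_n$ be the event that there is a collision and that, outside column $j$, row $i$ of $L_1$ and row $i'$ of $L_2$ both have norm at most $1$.

Given $(j,i,i')$, the other columns remain independent. Each is either unconditioned or conditioned on an event of probability $1-\pi_n\ge1/2$. So the conditional mean square of the first norm is at most $2\,\mathbb Eh_{11}^2=o(1)$, and likewise for the second. Therefore
$$\mathbb P(\mathcal C_n)\ge(1-o(1))(1-e^{-n\pi_n}). \tag{18}$$

On $\mathcal C_n$, the numbers $x=|L_1(i,j)|$ and $y=|L_2(i',j)|$ are at least $K-1$. Comparing row $i$ of $[I,0,L_1]$ with row $i'$ of $[0,I,L_2]$ gives
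$$\sqrt{\omega_1}\ge\frac{xy-1}{\sqrt{(x^2+2)(y^2+2)}}\ge\frac{(K-1)^2-1}{(K-1)^2+2}.$$
Choose $K$ so large that this forces $\omega_1>r$.

Part 2 now follows from (17) and (18). For part 1, take $n=\lfloor t^2/K^2\rfloor$ along a sequence $t\to\infty$ on which $t^6\,\mathbb P(\mu>t)$ is bounded below.

For part 3, $\mathbb E\mu^6=\infty$ implies that $\sum n^3\,\mathbb P(\mu>K\sqrt n)$ diverges over dyadic $n$. Hence so does $\sum\mathbb P(\mathcal C_n)$. For large dyadic $n$ the row ranges $(3p/4,p]$ are pairwise disjoint, and so are the ranges $(3q/4,q]$. These events $\mathcal C_n$ are therefore independent, and the second Borel–Cantelli lemma applies. ∎

## 7. Proofs of the main theorems

### Proof of Theorem 1

In each case Lemma 7 gives $\vartheta_n\to0$ in the required mode of convergence. So Theorem 5 applies.

If $\omega_1\le r_c$, then $\gamma(r_i^*)=\gamma(r_i)$ for every $i$. Hence Lemma 8 proves all the sufficiency statements. For the last statement of (c), note that fourth moments imply (2).

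For the converses, $k$ is bounded. We have $r_1^*\ge\omega_1$ and
$$\sum_{i\le k+1}\gamma(r_i^*)\ge\sum_{i\le k}\gamma(r_i)+\gamma(\omega_1).$$
Since $\gamma(r_{k+1})=d_+$, Theorem 5 gives
$$\Delta_n\ge\frac{\gamma(\omega_1)-d_+}{k+1}-o(1),\qquad\lambda_1\ge\gamma(\omega_1)-o(1).$$
The errors tend to zero almost surely in (a), and in probability in (b). Lemma 9, with $r$ arbitrarily close to $1$, gives the remaining assertions. ∎

### Proof of Theorem 2

By Theorem 5 and Lemma 7, it suffices to show that $(\omega_1,\dots,\omega_l)$ converges in law to the $l$ largest values of $\psi(x_j,y_j)$.

Fix $\varepsilon\in(0,1)$. Let $S_1,S_2$ be obtained from $X,Y$ by keeping only the entries of modulus greater than $\varepsilon$. Both noise variables have a moment of order greater than $2$. So (13), Lemma 6 with $u=\varepsilon\sqrt{n/N}\ge\varepsilon/2$, and (T2) give, with probability tending to $1$,
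$$\max_j\big|\sqrt{\omega_j}-\omega_j(S_1,S_2)^{1/2}\big|\le C\varepsilon . \tag{19}$$
The constant $C$ does not depend on $\varepsilon$.

Consider the triples $(i,i',j)$ with $S_1(i,j)\,S_2(i',j)\ne0$. Their expected number is $npq\,\mathbb P(\mu>\varepsilon\sqrt n)=O(1)$. Given one such triple, the probability that either of its two entries shares a row or column with another nonzero entry of the same matrix is at most
$$2n\big[\mathbb P(|\xi|>\varepsilon\sqrt n)+\mathbb P(|\eta|>\varepsilon\sqrt n)\big]=o(1).$$
So with probability tending to $1$, each of these entries is alone in its row and column.

On this event, $S_a$ is, up to permutations, the direct sum of these single entries and a remainder. The two remainders have disjoint sets of nonzero columns. The map $\phi$ respects direct sums, and sends a single entry $x$ to $x/\sqrt{1+x^2}$. Hence the nonzero values $\omega_j(S_1,S_2)$ are exactly the values of $\psi$ at those points
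$$\Big(\max_{i\le p}|X_{ij}|,\ \max_{i\le q}|Y_{ij}|\Big),\qquad j\le n,$$
that lie in $(\varepsilon,\infty)^2$.

These $n$ points are i.i.d. For $x,y>0$, the expected number of them in $(x,\infty)\times(y,\infty)$ tends to $c_1c_2b_1b_2\,x^{-\alpha_1}y^{-\alpha_2}$. By the Poisson limit theorem, their restriction to $(\varepsilon,\infty)^2$ converges to the restriction of the Poisson process with mean measure $\nu$.

Every Poisson point outside $(\varepsilon,\infty)^2$ has $\psi\le\varepsilon^2$. Combining this with (19) and letting $\varepsilon\downarrow0$ completes the proof. ∎
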